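# Admissible levels and $\mathbb Z$-modular data

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *$\mathbb Z$-modular datum* consists of a finite set $J$, an element $0\in J$, a symmetric unitary matrix $S$ and a diagonal matrix $T$, both indexed by $J$, such that

1. $S_{0,j}\neq0$ for all $j$,
2. $S^4=\mathrm{Id}$, $(ST)^3$ is scalar and $S^2$ commutes with $T$,
3. the numbers $N_{i,j}^k=\sum_l S_{i,l}S_{j,l}\overline{S_{k,l}}/S_{0,l}$ are integers.

Negative values of $N_{i,j}^k$ have been met in two places. One is Malle's Fourier matrices for the reflection groups $G(d,1,n)$ [Ma, Cu]. The other is the modular transformation of admissible characters of affine Lie algebras [KW1], where they were noticed by Koh and Sorba [KS]. Quantum Hamiltonian reduction extends the second family to $W$-algebras [FKW, KW2].

Following an example of Bonnafé and Rouquier [BR], Lacabanne [La1] showed how slightly degenerate categories produce such signs. We use his conventions. In particular, $\dim^R$ is the right dimension, $\theta$ is the twist, and $S^{R,R}$ is the right trace of the double braiding. We say that a braided pivotal fusion category *categorifies* $(S,T)$ if:

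- it is nondegenerate, or slightly degenerate with transparent object $\varepsilon$ of dimension $-1$ and twist $1$;
- its simple objects modulo $\varepsilon$ have representatives $(X_j)_{j\in J}$, with $X_0=\mathbf 1$, such that $S^{R,R}_{X_i,X_j}=\eta_i\eta_jS_{i,j}/S_{0,0}$ for some signs $\eta_j$, and $\theta_{X_j}=T_j/T_0$.

In this article we categorify the second family, and we show that it contains the first. Let $\mathfrak g$ be a simple Lie algebra, $k$ an admissible level, and $f$ a principal nilpotent element of the Levi subalgebra attached to a set $I$ of simple roots. Section 2 defines matrices $(S,T)$ which govern the characters of the $W$-algebra $\mathcal W_k(\mathfrak g,f)$. We assume throughout that their index set is not empty.

**Theorem A.** *The pair $(S,T)$ is a $\mathbb Z$-modular datum, and it is categorified by a braided pivotal fusion category. The numbers $|N_{i,j}^k|$ are the structure constants of an associative ring.*

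**Theorem B.** *If $I=\emptyset$, the category can be chosen nondegenerate. Hence the negative Verlinde coefficients of any Kac–Wakimoto matrix disappear after changing the signs of some characters.*

**Theorem C.** *Every Fourier matrix of a family of $G(d,1,n)$, with its Frobenius eigenvalues, is obtained from Theorem A with $\mathfrak g=\mathfrak{sl}_N$, $N\equiv1 \bmod d$ and $k=-N+N/d$. The identification holds up to complex conjugation, scalars and signs of basis vectors. The Jordan blocks of $f$ are the multiplicities of the entries in the symbols of the family.*

Several cases have been studied before. Mathieu and Walton [MW] used a factorization of the Kac–Wakimoto matrices, and the fusion rules for principal $f$ are in [FKW]. Shan, Xie and Yan [SXY] study Verlinde algebras at boundary admissible levels. Modular categories attached to Argyres–Douglas theories, whose chiral algebras include such $W$-algebras, were proposed in [DGNPY].

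For Malle's matrices, integrality is due to Cuntz [Cu]. A categorification and positivity results are due to Lacabanne [La3], so the new content of Theorem C is the identification. Our method is that of [La2, La3]: we take tilting modules for a reductive quantum group and divide by transparent objects as in [Br].

We do not complete the categorification of all spetsial Fourier matrices, since the primitive reflection groups are not treated. Our categories are built from quantum groups, and we do not identify them with categories of modules over vertex algebras.

Section 2 introduces the matrices. Section 3 constructs the categories and proves Theorems A and B. Section 4 proves Theorem C and shows that Theorem B fails for general $I$.

## 2. Matrices attached to an admissible level

Write $\mathbf e(t)=e^{2\pi it}$. Let $\Phi$ be the root system of $\mathfrak g$, with long roots of norm $2$, and let $W$ be its Weyl group. Put $r_\alpha=2/(\alpha,\alpha)$, so that $\alpha^\vee=r_\alpha\alpha$, and let $r=\max r_\alpha$. The root, coroot, weight and coweight lattices satisfy
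$$rQ\subset Q^\vee\subset Q,\qquad rP\subset P^\vee\subset P .$$
Let $W_I$ and $Q_I^\vee$ be the Weyl group and coroot lattice of the subsystem $\Phi_I$.

> **Hypothesis and notations.** We have $k+h^\vee=p/u$, with $p$ and $u$ coprime positive integers. There are two cases:
>
> (a) $\gcd(u,r)=1$, and we put $M=Q^\vee$, $\Gamma=P^\vee$;
>
> (b) $r>1$ divides $u$, and we put $M=Q$, $\Gamma=P$.
>
> The dual lattice of $M$ is $M^*$, and $M_I=M\cap\mathbb Q\Phi_I$.

### 2.1. A finite quadratic module

Let $X=P\oplus P^\vee$. It contains the root system $\Sigma=(\Phi,0)\sqcup(0,\Phi_I^\vee)$, with Weyl group $\mathsf W=W\times W_I$ and root lattice $R=Q\oplus Q_I^\vee$. Define
$$\pi(\nu,\beta)=u\nu-p\beta,\qquad B(x,y)=\frac{(\pi x,\pi y)}{pu}.$$
For $x=(\nu,\beta)$ and $y=(\nu',\beta')$ we have $B=B_0+B_1$, where
$$B_0(x,y)=\frac up(\nu,\nu')+\frac pu(\beta,\beta'),\qquad B_1(x,y)=-(\nu,\beta')-(\nu',\beta).$$
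The form $B_0$ is $\mathsf W$-invariant, and $\mathbf e((\nu,\beta'))$ depends only on $x$ and $y$ modulo $R$. Hence $\mathbf e(B(x,y))$ and $\mathbf e(B(x,x)/2)$ are $\mathsf W$-invariant. Put
$$K=\pi^{-1}(puM),\qquad D=X/K,\qquad \Lambda=pM\oplus uM_I .$$

**Lemma 2.1.**

1. *The function $\mathbf e(B(x,x)/2)$ induces a nondegenerate quadratic form on the finite group $D$. In particular $K$ is $\mathsf W$-stable.*
2. *$K=(pM\oplus0)+\{(p\gamma,u\gamma)\mid\gamma\in\Gamma\}$.*
3. *$K\cap R=\Lambda$.*

*Proof.* (1) We first check that $\pi(X)=M^*$. In case (a), $uP+pP^\vee$ contains $uP+prP=P$. In case (b), it lies in $P^\vee$ and contains $uP^\vee+pP^\vee=P^\vee$. Thus $D\simeq M^*/puM$ is the discriminant form of the even lattice $\sqrt{pu}\,M$. It follows that $K$ is the radical of the invariant pairing $\mathbf e(B)$.

(2) Suppose that $u\nu-p\beta=pum$ with $m\in M$, and put $\gamma=\beta/u=(\nu-pm)/p$. In case (a), both $pr\gamma$ and $u\gamma$ lie in $P^\vee$. In case (b), both $p\gamma$ and $u\gamma$ lie in $P$. By coprimality, $\gamma\in\Gamma$. The other inclusion is clear.

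(3) If $(pm+p\gamma,u\gamma)\in R$, then $p\gamma\in Q$ and $u\gamma\in Q_I^\vee$. In case (a), $pr\gamma$ and $u\gamma$ lie in $Q^\vee$. In case (b), $p\gamma$ and $u\gamma$ lie in $Q$. So $\gamma\in M$, and therefore $\gamma\in M_I$. The other inclusion follows from (2). ∎

For $a\in\Sigma$, let $\ell_a$ be the denominator of $B_0(a,a)/2$. Since
$$B(a,x)\equiv B_0(a,x)=\langle x,a^\vee\rangle\,B_0(a,a)/2 \pmod{\mathbb Z},$$
the number $B(a,x)$ is an integer if and only if $\ell_a$ divides $\langle x,a^\vee\rangle$. We call $x$ *regular* if this happens for no $a$. This depends only on the image of $x$ in $D$.

The number $B_0(a,a)/2$ equals $u/(pr_\alpha)$ for $a=(\alpha,0)$, and $pr_\alpha/u$ for $a=(0,\alpha^\vee)$. The vectors $\ell_aa$ are therefore $(p\alpha^\vee,0)$ and $(0,u\alpha^\vee)$ in case (a), and $(p\alpha,0)$ and $(0,u\alpha)$ in case (b). They span $\Lambda$. Hence $\mathsf W\ltimes\Lambda$ is the affine Weyl group of the hyperplanes $\langle x,a^\vee\rangle\in\ell_a\mathbb Z$. We denote its open fundamental alcove by $C$.

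**Lemma 2.2.** *A regular element of $D$ has trivial stabilizer in $\mathsf W$. Every other element is fixed by a reflection.*

*Proof.* If $wx-x\in K$, then $wx-x\in K\cap R=\Lambda$. So $x$ is fixed by an element of the affine Weyl group with linear part $w$, and $w=1$ if $x$ is regular. If $\ell_a$ divides $\langle x,a^\vee\rangle$, then $s_ax-x\in\Lambda\subset K$. ∎

### 2.2. The matrices $S$ and $T$

Let $x_0=(\rho,\sum_{i\in I}\omega_i^\vee)$. It takes the value $1$ on every simple coroot of $\Sigma$. Every point of $X\cap C$ is the sum of $x_0$ and a dominant weight. So regular elements exist if and only if $x_0\in C$.

> **Hypothesis.** From now on $x_0\in C$.

For the first factor this says that $k$ is admissible. For the second it says that $u$ is large enough for the Levi subalgebra.

Let $J\subset X\cap C$ be a set of representatives of the regular $\mathsf W$-orbits in $D$, with distinguished element $x_0$. Put
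$$S_{x,y}=|D|^{-1/2}\sum_{w\in\mathsf W}\det(w)\,\mathbf e(B(wx,y)),\qquad T_x=\mathbf e(B(x,x)/2).$$
Another choice of representatives conjugates $S$ by a diagonal matrix of signs.

**Proposition 2.3.** *The matrix $S$ is symmetric and unitary, and $(S,T)$ satisfies conditions 1 and 2 of the introduction.*

*Proof.* On $\mathbb C[D]$, consider the Fourier matrix $|D|^{-1/2}\mathbf e(B(x,y))$ and the diagonal matrix $\mathbf e(B(x,x)/2)$. The first is symmetric and unitary, and together they satisfy condition 2, by the relations of the Weil representation. Both commute with $\mathsf W$.

By Lemma 2.2, the vectors $|\mathsf W|^{-1/2}\sum_w\det(w)[wx]$, for $x\in J$, form a real orthonormal basis of the anti-invariant subspace. In this basis the two operators have matrices $S$ and $T$. Finally, the Weyl denominator formula gives
$$S_{x_0,y}=|D|^{-1/2}\,\mathbf e(B(x_0,y))\prod_{a>0}\bigl(1-\mathbf e(-B(a,y))\bigr),$$
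which is nonzero for regular $y$. ∎

### 2.3. Relation with characters

This subsection explains the choice of $(S,T)$ and is not used in the construction. For $x\in X$, $\tau$ in the upper half-plane and $z$ in the Cartan subalgebra, put
$$\Theta_x(\tau,z)=\sum_{y\in\pi x+puM}\mathbf e\Bigl(\frac{\tau(y,y)}{2pu}+\frac{(y,z)}u\Bigr),\qquad F_x=\sum_{w\in W}\det(w)\,\Theta_{(w,1)x}.$$
Up to sign, the nonzero $F_x$ are the numerators of the normalized admissible characters of level $k$ [KW1, KW2]. Their restrictions to the center $\mathfrak z$ of the Levi subalgebra are the numerators of the Euler–Poincaré characters of the Ramond twisted reductions with respect to $f$ [KW2]. In both cases the denominator is a Jacobi form independent of $x$.

On $\mathfrak z$ we have $\Theta_{(w,w)x}=\Theta_x$ for $w\in W_I$. Hence
$$F_x=|W_I|^{-1}\sum_{w\in\mathsf W}\det(w)\,\Theta_{wx}\qquad\text{on }\mathfrak z .$$
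By Poisson summation, the vector $(F_x|_{\mathfrak z})_{x\in J}$ is transformed by $\overline S$ under $(\tau,z)\mapsto(-1/\tau,z/\tau)$ and by $T$ under $\tau\mapsto\tau+1$, up to a common automorphy factor. For $I=\emptyset$ these are the Kac–Wakimoto matrices, and $x_0$ is the vacuum.

## 3. Categorification

### 3.1. A semisimple braided pivotal category

Let $\varrho$ be the half-sum of the positive roots of $\Sigma$. The vector $x_0-\varrho$ is fixed by $\mathsf W$. For $\lambda\in X$ dominant, let $\operatorname{ch}_\lambda=\sum_\mu m_\lambda(\mu)e^\mu$ be the Weyl character. For $x\in X$, put
$$A_x=\sum_{w\in\mathsf W}\det(w)e^{wx}\in\mathbb Z[X/\Lambda].$$
The $A_x$ with $x\in X\cap C$ are linearly independent. Every other $A_x$ is zero or equal to one of them up to sign.

For a simple object $U$ of a braided pivotal category, let $s_U(V)$ be the scalar $(\mathrm{id}\otimes\operatorname{Tr}^R)(c_{V,U}c_{U,V})$. Then $s_U$ is a character of the Grothendieck ring, and $S^{R,R}_{U,V}=\dim^R(U)\,s_U(V)$.

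We use the semisimplified category of tilting modules in the following form.

**Theorem 3.1** ([AP], [Sa]). *There is a semisimple ribbon category, graded by $X/R$, whose simple objects $V(\lambda)$ are indexed by the $\lambda\in X$ with $\lambda+x_0\in C$, such that:*

1. *$V(\lambda)$ has degree $\lambda$ and twist $\mathbf e(B_0(\lambda,\lambda+2\varrho)/2)$;*
2. *under $[V(\lambda)]\mapsto A_{\lambda+x_0}$, tensoring by $V(\mu)$ becomes multiplication by $\operatorname{ch}_\mu$;*
3. *$s_{V(\lambda)}(V(\mu))=\sum_{\mu'}m_\mu(\mu')\,\mathbf e(B_0(\mu',\lambda+\varrho))$.*

The references treat an irreducible root system with its weight lattice. To obtain this form, take the Deligne product of those categories over the components of $\Sigma$, with parameters $q_a=\mathbf e(B_0(a,a)/4)$. Add a pointed factor for the projection of $X$ to the $\mathsf W$-fixed subspace, with braiding $\mathbf e(B_0/2)$. Then keep the objects whose weights lie in $X$.

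We modify this category in two steps.

First, multiply the braiding of objects of degrees $(\nu,\beta)$ and $(\nu',\beta')$ by the bicharacter $\mathbf e(-(\nu,\beta'))$ of $X/R$, keeping the pivotal structure. Double braidings are multiplied by $\mathbf e(B_1)$, and the twist of $V(\lambda)$ by $\mathbf e(B_1(\lambda,\lambda)/2)$.

Second, multiply the pivotal structure by the character
$$\lambda\longmapsto\mathbf e\bigl(B_0(\lambda,x_0-\varrho)+B_1(\lambda,x_0)\bigr)$$
of $X/R$. This multiplies twists and right traces by the same character.

In the resulting braided pivotal category $\mathcal A$ we have
$$\theta_{V(\lambda)}=\frac{T_{\lambda+x_0}}{T_{x_0}},\qquad s_{V(\lambda)}(V(\mu))=\sum_{\mu'}m_\mu(\mu')\,\mathbf e(B(\mu',\lambda+x_0)).\tag{3.1}$$
Here the formulas defining $S$ and $T$ are used on all of $X$. The Weyl character formula $\operatorname{ch}_\mu A_{x_0}=A_{\mu+x_0}$ now gives
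$$s_{V(\lambda)}(V(\mu))=\frac{S_{\mu+x_0,\lambda+x_0}}{S_{x_0,\lambda+x_0}},\qquad S^{R,R}_{V(\lambda),V(\mu)}=\frac{S_{\lambda+x_0,\mu+x_0}}{S_{x_0,x_0}}.\tag{3.2}$$

### 3.2. Transparent objects

For $\kappa\in K$, the element $x_0+\kappa$ is regular. So there are a unique simple object $t_\kappa$ and a unique sign $\eta(\kappa)$ such that $\eta(\kappa)[t_\kappa]$ corresponds to $A_{x_0+\kappa}$. Both depend only on $\kappa$ modulo $\Lambda$.

**Proposition 3.2.**

1. *The map $\eta$ is a character of $K/\Lambda$, and $t_\kappa\otimes t_{\kappa'}\simeq t_{\kappa+\kappa'}$.*
2. *The object $t_\kappa\otimes V(\lambda)$ corresponds to $\pm A_{\lambda+x_0+\kappa}$.*
3. *The degree of $t_\kappa$ is $\kappa$ modulo $R$. It is trivial only if $\kappa\in\Lambda$.*
4. *The object $t_\kappa$ is transparent and has twist $1$. Its right dimension and its self-braiding both equal $\eta(\kappa)$.*

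*Proof.* By Lemma 2.1, $w\kappa-\kappa\in K\cap R=\Lambda$ for all $w\in\mathsf W$. Hence $e^\kappa A_x=A_{x+\kappa}$ for all $x$. Multiplication by $e^\kappa$ commutes with multiplication by every $\operatorname{ch}_\mu$. It is thus an endomorphism of the regular module of $\operatorname{Gr}(\mathcal A)$, and so it is multiplication by the image $\eta(\kappa)[t_\kappa]$ of the unit. This proves (2), and gives
$$\eta(\kappa)\eta(\kappa')\,[t_\kappa\otimes t_{\kappa'}]=\eta(\kappa+\kappa')\,[t_{\kappa+\kappa'}].$$
Both classes are classes of nonzero objects, so (1) follows.

Write $t_\kappa=V(\mu)$. Then $\mu+x_0$ is conjugate to $x_0+\kappa$ under the affine Weyl group, so $\mu\equiv\kappa$ modulo $R$. Lemma 2.1(3) gives (3).

The element $\kappa$ is trivial in $D$. So (3.1) gives $\theta_{t_\kappa}=1$, and (3.2) gives $s_U(t_\kappa)=\eta(\kappa)$ for every simple $U$. Taking $U=\mathbf 1$, we find $\dim^R(t_\kappa)=\eta(\kappa)$. Since $t_\kappa$ is invertible, its double braiding with $U$ is the scalar $s_U(t_\kappa)/\dim^R(t_\kappa)=1$. Finally, the twist of an invertible object is the product of its right dimension and its self-braiding. ∎

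### 3.3. Proof of Theorem A

Let $K_+\subset K$ be the kernel of $\eta$, and let $H=K_+/\Lambda$. The objects $t_h$, for $h\in H$, span a pointed braided category with trivial quadratic form. By [JS] it is equivalent to the category of $H$-graded vector spaces with its usual symmetry. Hence $E=\bigoplus_{h\in H}t_h$ is a commutative algebra in the ind-completion of $\mathcal A$. It is transparent and has trivial twist.

Let $\mathcal C$ be the category of free $E$-modules on objects of $\mathcal A$. It inherits the tensor product, duals, braiding and twist of $\mathcal A$, and
$$\operatorname{Hom}_{\mathcal C}(U,V)=\bigoplus_{h\in H}\operatorname{Hom}_{\mathcal A}(U,V\otimes t_h).$$
By Proposition 3.2(3), at most one summand is nonzero when $U$ and $V$ are simple. So $\mathcal C$ is semisimple, and its simple objects are the $H$-orbits of simple objects of $\mathcal A$. By Proposition 3.2(2), these are the regular $\mathsf W$-orbits in the finite group $X/K_+$. Thus $\mathcal C$ is a braided pivotal fusion category, graded by $X/(R+K_+)$, in which (3.1) and (3.2) still hold.

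If $\eta\neq1$, let $\varepsilon$ be the image of any $t_\kappa$ with $\eta(\kappa)=-1$. It is transparent of order two, with dimension $-1$, self-braiding $-1$ and twist $1$. Its degree is nontrivial, because
$$K\cap(R+K_+)=\Lambda+K_+=K_+ .$$

The objects $X_x=V(x-x_0)$, for $x\in J$, represent the simple objects of $\mathcal C$, modulo $\varepsilon$ when $\eta\ne1$. If $X_x$ is transparent, then by (3.2) the rows $x$ and $x_0$ of $S$ are proportional. Since $S$ is invertible, $x=x_0$. Therefore $\mathcal C$ is nondegenerate if $\eta=1$, and slightly degenerate otherwise. By (3.1) and (3.2), it has the required $S$-matrix and twists.

Let $a_{x,y}^z$ and $b_{x,y}^z$ be the multiplicities of $X_z$ and of $\varepsilon\otimes X_z$ in $X_x\otimes X_y$, with $b=0$ if $\eta=1$. Apply the character $s_{X_v}$, which sends $\varepsilon$ to $-1$:
$$\frac{S_{x,v}S_{y,v}}{S_{x_0,v}}=\sum_{z\in J}(a_{x,y}^z-b_{x,y}^z)\,S_{z,v}.$$
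Since $S$ is unitary, $N_{x,y}^z=a_{x,y}^z-b_{x,y}^z$ is an integer. With Proposition 2.3, this shows that $(S,T)$ is a $\mathbb Z$-modular datum.

The objects $X_z$ and $\varepsilon\otimes X_z$ have different degrees, so $a_{x,y}^zb_{x,y}^z=0$. Hence $|N_{x,y}^z|=a_{x,y}^z+b_{x,y}^z$. These are the structure constants of $\operatorname{Gr}(\mathcal C)/([\varepsilon]-1)$, or of $\operatorname{Gr}(\mathcal C)$ if $\eta=1$. ∎

### 3.4. Proof of Theorem B

The sign $\eta(\kappa)$ is the determinant of the element of the affine Weyl group carrying $x_0+\kappa$ into $C$. Counting the hyperplanes between $x_0$ and $x_0+\kappa$ gives
$$\eta(\kappa)=(-1)^{\sum_{a>0}\langle\kappa,a^\vee\rangle/\ell_a}.$$

Suppose that $I=\emptyset$, so that $R=Q\oplus0$. By Lemma 2.1(2), every element of $K/\Lambda$ has the form $\kappa=(p\gamma,u\gamma)$ with $\gamma\in\Gamma$. Then $\eta(\kappa)=(-1)^{(2\rho,\gamma)}$ in case (a), and $\eta(\kappa)=(-1)^{(2\rho^\vee,\gamma)}$ in case (b).

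We extend $\eta$ to a character $\delta\colon X/R\to\{\pm1\}$ as follows.

- In type $G_2$ we have $\rho\in Q$ and $\rho^\vee\in Q^\vee$, so $\eta=1$. Take $\delta=1$.
- In the other types, if $u$ is odd, we are in case (a). Take $\delta(\nu,\beta)=(-1)^{(2\rho,\beta)}$.
- In the other types, if $u$ is even, then $p$ is odd. Either we are in case (b), or $r=1$ and $\rho=\rho^\vee$. Take $\delta(\nu,\beta)=(-1)^{(2\rho^\vee,\nu)}$.

If $\eta=1$, the category $\mathcal C$ is already nondegenerate. Otherwise $\delta$ defines a $\mathbb Z/2\mathbb Z$-grading of $\mathcal C$ in which $\varepsilon$ is odd. The even part contains exactly one of $X_x$ and $\varepsilon\otimes X_x$ for each $x$. Its $S$-matrix is proportional to a conjugate of $S$ by a diagonal matrix of signs. It is therefore nondegenerate, and it categorifies $(S,T)$. ∎

## 4. An application to Malle's Fourier matrices

We recall Malle's matrices in the form given in [Cu, Sections 3 and 5]. Let $\zeta=\mathbf e(1/d)$. The symbols in a family of $G(d,1,n)$ have $N=dm+1$ entries, which occur with fixed multiplicities $n_1,\dots,n_s$. Cut $\{1,\dots,N\}$ into consecutive blocks of these sizes, and let $\mathfrak S=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_s}$.

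The family is indexed by the $\mathfrak S$-orbits of vectors $\psi\in(\mathbb Z/d\mathbb Z)^N$ which have distinct coordinates in each block and satisfy
$$\sum_j\psi_j\equiv c\pmod d,\qquad c=m\binom d2 .$$
Up to a scalar and to signs of the basis vectors, the Fourier matrix is the complex conjugate of
$$\mathbb S_{\psi,\psi'}=\sum_{\sigma\in\mathfrak S}\operatorname{sgn}(\sigma)\,\zeta^{(\sigma\psi,\psi')}.$$
Up to a common factor, the Frobenius eigenvalues are the complex conjugates of
$$\mathbb T_\psi=\mathbf e\Bigl(\frac1{2d}\sum_j(\psi_j^2+d\psi_j)\Bigr).$$

*Proof of Theorem C.* Take $\mathfrak g=\mathfrak{sl}_N$, $p=N$, $u=d$, and $I$ such that $W_I=\mathfrak S$. Then $f$ has Jordan blocks $n_1,\dots,n_s$, and $M=Q=\{\beta\in\mathbb Z^N\mid\sum_j\beta_j=0\}$.

Since $p$ is the Coxeter number, $\rho$ is the only weight in the alcove of the first factor. So every regular orbit in $D$ contains an element $(\rho,\beta)$ with $\beta\in P$. Adding $(N\gamma,d\gamma)\in K$ and returning to the alcove in the first factor replaces $\beta$ by $\beta+d\gamma$. As $d$ is invertible on $P/Q\simeq\mathbb Z/N\mathbb Z$, we can take $\beta\in Q$.

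Moreover $dP\cap Q=dQ$. By Lemma 2.1(2), two elements $\beta,\beta'\in Q$ therefore give the same orbit exactly when $\beta'\in\mathfrak S\beta+dQ$. Now
$$Q/dQ=\Bigl\{\beta\in(\mathbb Z/d\mathbb Z)^N\ \Big|\ \sum_j\beta_j=0\Bigr\},$$
and regularity means that the coordinates are distinct in each block. Since $Nc\equiv c \bmod d$, the map $\beta\mapsto\psi=\beta+c(1,\dots,1)$ is a bijection from the regular orbits to the family.

For $\beta,\beta'\in Q$, $w\in W$ and $\sigma\in\mathfrak S$, the congruence $N\equiv1\bmod d$ gives
$$B\bigl((w\rho,\sigma\beta),(\rho,\beta')\bigr)\equiv\frac dN(w\rho,\rho)+\frac1d(\sigma\beta,\beta')\pmod{\mathbb Z}.$$
So the sum over $W$ in the definition of $S$ is a constant factor. Since $(\sigma\psi,\psi')=(\sigma\beta,\beta')+Nc^2$, the matrix $S$ is proportional to $\mathbb S$ for these representatives.

The lattice $Q$ is even, so $T_{(\rho,\beta)}$ is a constant multiple of $\mathbf e((\beta,\beta)/2d)$. Since
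$$\sum_j(\psi_j^2+d\psi_j)=(\beta,\beta)+Nc(c+d),$$
the matrix $T$ is proportional to $\mathbb T$. ∎

The distinguished element $x_0$ corresponds to a vector $\psi$ whose coordinates are consecutive residues in each block. This is a unit of the kind chosen in [Cu].

**Example 4.1.** The nontrivial family of the cyclic group of order $d$ has $m=1$ and multiplicities $(d-1,2)$. So the datum of [BR] and [La1, Section 5] is that of $\mathcal W_k(\mathfrak{sl}_{d+1},f)$, where $k+d+1=(d+1)/d$ and $f$ has Jordan blocks of sizes $d-1$ and $2$.

For $d=4$, its Verlinde ring is that of the second exterior power of the Fourier matrix of $\mathbb Z/4\mathbb Z$, tabulated in [Cu, Section 4]. It has distinct basis elements $a,b,b'$ with
$$a^2=b+b',\qquad bb'=-1 .$$
To make all structure constants nonnegative, one would have to keep the signs of both $b$ and $b'$ in the first relation, and change exactly one of them in the second. So no nondegenerate category categorifies this datum, and slightly degenerate categories are needed in Theorem A.
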